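\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\textbf{Abstract loop equations, nodal curves and the symmetry of the topological recursion}}
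\end{center}

\begin{abstract}
We determine all spectral curves on which the topological recursion produces symmetric forms. The ramification, the zeroes and poles of $\omega_1^0$, the number of branches in a fibre and the residues of the crosscap form are arbitrary. The curve lifts canonically to a symplectic surface obtained by blow-ups, in which the residues single out certain exceptional lines. The recursion is symmetric if and only if the union of the lifted curve and of these lines is nodal, and it then gives the unique normalised solution of the abstract loop equations. Without crosscap, it is enough to test $\omega_3^0$ and $\omega_4^0$. This contains the congruence $r\equiv\pm1 \bmod s$, yields new admissible ramification points, and proves the generic optimality expected by Borot, Kramer and Sch\"uler.
\end{abstract}

\section{Introduction}

The topological recursion \cite{EO} starts from a branched covering equipped with a $1$-form $\omega_1^0$ and a $2$-form $\omega_2^0$, and builds forms $\omega_n^g$ by taking residues at the ramification points. Borot, Eynard and Orantin proved that it gives the unique normalised solution of a system of local constraints, the abstract loop equations \cite[Section 2.5]{BEO}. They assume that the ramification is simple and that $\omega_1^0$ is off-critical. The residue formula was also written for higher ramification \cite{BHLMR,BE}, and then for curves with several branches through a point, carrying in addition a crosscap form $\omega_1^{1/2}$ \cite{BKS}. In this generality its output need not be symmetric. To find the range of validity of the theorem of \cite{BEO}, one has to decide when it is.

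Partial answers are known. Consider a single branch with $x=z^r$ and $\omega_1^0\sim z^{s-1}\dd z$, where $r$ and $s$ are coprime. Borot, Bouchard, Chidambaram, Creutzig and Noshchenko showed with $\mathcal{W}$-algebras that symmetry holds exactly when $r\equiv\pm1\bmod s$ \cite{BBCCN}; see also \cite{BBCKS}. For several branches, Borot, Kramer and Sch\"uler \cite{BKS} found conditions which are sufficient in all genera, and weaker ones which are sufficient in genus $0$. For monomial data they showed that the latter are necessary. They expected the former to be necessary when the residues of $\omega_1^{1/2}$ are generic, but a gap remained. Other works enlarge the class of curves by changing the recursion \cite{ABDKS,BBD}.

In this article we give the complete answer. We attach to any spectral curve a curve $\widehat C$ in a symplectic surface, and prove in Theorem~\ref{main} that \emph{the recursion is symmetric if and only if the only singularities of $\widehat C$ are ordinary nodes}. In particular:
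\begin{itemize}
\item without crosscap, the symmetry of $\omega_3^0$ and $\omega_4^0$ implies the symmetry of all $\omega_n^g$. In general, symmetry up to genus $1$ implies symmetry in all genera;
\item there are admissible ramification points for which $s$ is a proper divisor of $r$ larger than $1$, for instance $x=z^4$, $\omega_1^0=(z+z^2)\dd z$ (Corollary~\ref{one});
\item the sufficient conditions of \cite{BKS} are necessary for generic residues (Corollary~\ref{several}).
\end{itemize}
On the way, we solve the abstract loop equations on every spectral curve, nodal or not (Proposition~\ref{ext}). The solutions which are not normalised were first described in \cite{BS}. The closest result to this proposition is due to Borot, Bouchard and Datta \cite{BBD}, who solve loop equations attached to a partition at each ramification point, up to initial conditions. We need a version for several branches, and prove it by a different method.

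Section~\ref{S2} contains the definitions and the statements. Existence is proved in Section~\ref{S3}, without vertex algebras, by writing correlators of characteristic polynomials as combinations of Calogero--Moser determinants. Necessity is proved in Section~\ref{S4}, and Section~\ref{S5} treats examples. Several ideas come from elsewhere. Blow-ups of Poisson surfaces and the Lagrangian meaning of symmetry are in \cite{KS}. The congruence $r\equiv\pm1\bmod s$ was related to symplectomorphisms in \cite[Appendix]{BBCKS}. Constraints indexed by partitions come from \cite{BBCCN}. A relation between Miura operators and the Calogero model is developed in \cite{GR}.

\section{Abstract loop equations}\label{S2}

\subsection{Spectral curves}

The recursion only depends on germs at finitely many points, so we work locally and shrink the discs when needed.

\begin{definition}
A \emph{spectral curve} is a finite disjoint union $\Sigma$ of discs $U_\mu$ (the \emph{branches}) with centres $\alpha_\mu$, and a map $\sx$ from $\Sigma$ to a disjoint union of discs, which reads $\sx=z^{r_\mu}$ on $U_\mu$. It is equipped with:
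\begin{itemize}
\item a meromorphic $1$-form $\omega_1^0$ with poles only at the centres, such that $\omega_1^0/\dd\sx$ separates the points of each fibre $\mathfrak f(z)=\sx^{-1}(\sx(z))$ away from the centres;
\item a symmetric $2$-form $\omega_2^0$ whose only singularity is a double pole on the diagonal, with leading coefficient $1$;
\item a $1$-form $\omega_1^{1/2}$ which is \emph{logarithmic}, i.e.\ has at most simple poles, located at the centres.
\end{itemize}
\end{definition}

Several branches may lie above the same disc. The usual setting is $\omega_1^{1/2}=0$. We write $\Res$ for the sum of the residues at all centres.

For $i=(\mu,k)$ with $k\geq1$, let $\phi_i$ be the function equal to $z^k$ on $U_\mu$ and to $0$ elsewhere. The expansion $\omega_2^0(z,z_0)=\sum_i\dd\phi_i(z)\,\psi_i(z_0)$ for $z$ near the centres defines forms $\psi_i$, whose only singular part is $\dd z/z^{k+1}$ at $\alpha_\mu$. Let $\cN$ be their span. The map
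\[
\mathcal K\eta(z_0)=\sum_\mu\Res_{z\to\alpha_\mu}\Big(\int_{\alpha_\mu}^z\omega_2^0(z_0,\cdot)\Big)\eta(z)
\]
is a projection onto $\cN$, and its kernel consists of the logarithmic forms.

For $n\geq1$ and $g\in\frac12\mathbb N$, the \emph{level} of $(n,g)$ is $2g+n-1$, and $(n,g)$ is \emph{stable} if its level is at least $2$. A \emph{family} assigns to each stable $(n,g)$ a symmetric meromorphic $n$-form $\omega_n^g$ on $\Sigma^n$, without residues, which has poles only when a variable is at a centre. It is \emph{normalised} if $\omega_n^g\in\cN^{\otimes n}$. For a subset $Z$ of a fibre, put
\begin{equation}\label{calE}
\mathcal E^g(Z;z_I)=\sum\prod_l\omega^{g_l}_{|Z_l|+|I_l|}(Z_l,z_{I_l}).
\end{equation}
The sum is over the partitions of $Z$ into nonempty parts $Z_l$, the decompositions $I=\bigsqcup_lI_l$, and the genera such that $\sum_l(g_l+|Z_l|-1)=g$. Terms containing $\omega_1^0$ are omitted. For $|I|=n-1$, put
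\begin{equation}\label{rho}
\rho_n^g(z;z_I)=\sum_{\emptyset\neq Z\subseteq\mathfrak f(z)\setminus\{z\}}\frac{\mathcal E^g(\{z\}\cup Z;z_I)}{\prod_{z'\in Z}\big(\omega_1^0(z')-\omega_1^0(z)\big)}.
\end{equation}
This only involves forms of lower level and of genus at most $g$. The \emph{topological recursion} is
\begin{equation}\label{TR}
\omega_n^g(\cdot,z_I)=-\mathcal K\rho_n^g(\cdot\,;z_I).
\end{equation}
Up to the conventional sign of $\omega_1^0$, this is the formula of \cite{EO,BEO,BE,BKS}. We call the recursion \emph{symmetric} if each step returns a symmetric form. It then produces a normalised family.

\subsection{Lift to a symplectic surface}

On $U_\mu$, write $\omega_1^0=(\chi_\mu+O(z))\,\dd\sx/\sx$ with $\chi_\mu\in\CC[z^{-1}]$. Regard $\chi_\mu$ as a polynomial in $\sx^{-1/\kappa}$ with $\kappa$ minimal. Two branches above the same disc belong to the same \emph{cluster} if their polynomials agree for some choice of the roots. On a cluster we thus have a function $x$ such that $x^\kappa=\sx$ and
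\[
\omega_1^0=\big(\chi(x)+w\big)\frac{\dd x}{x},\qquad\chi\in\CC[x^{-1}],\qquad w(\alpha_\mu)=0 .
\]
By minimality, $\chi(x)-\chi(\zeta x)$ has a pole if $\zeta^\kappa=1$ and $\zeta\neq1$. When $\omega_1^0$ is holomorphic, there is one cluster above each disc, with $x=\sx$ and $\chi=0$.

Blow up the origin of the $(x,u)$-plane. Then blow up repeatedly the point where the last exceptional line meets the strict transform of $\{x=0\}$. Removing this strict transform and taking the union over all steps gives a surface $S$. It contains an infinite chain of lines $E_1,E_2,\ldots$ with $E_k^2=-2$.

The map $\xi_k=x/u^k:S\to\mathbb P^1$ restricts to a coordinate on $E_k$ and is constant on the other lines. We write $\xi=\xi_k$ when $k$ is fixed. Near the points of $E_k$ where $\xi\neq0,\infty$, the pair $(\xi,u)$ is a chart. At the \emph{corner} $E_k\cap E_{k+1}$ we have the chart
\begin{equation}\label{chart}
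a=x/u^k,\qquad b=u^{k+1}/x,\qquad E_k=\{b=0\},\qquad E_{k+1}=\{a=0\}.
\end{equation}
For $k=0$, the same $(a,b)$ is a chart at the point $\xi_1=\infty$ of $E_1$, which is not a corner. The form $\Omega=\dd x\wedge\dd u/x=\dd a\wedge\dd b$ is symplectic on $S$. The order $v_k$ along $E_k$ is the lowest weight of a monomial, when $x$ has weight $k$ and $u$ has weight $1$.

The map $z\mapsto(x,w)$ lifts to a map from the cluster to $S$, which is injective away from the centres. We call $C$ its image, and $p_\mu$ the image of $\alpha_\mu$, which lies on the chain. Each cluster has its own copy of $S$.

Let $\eta$ be a logarithmic form on the cluster, with residues $q_\mu$. Define on $E_k$ the form
\begin{equation}\label{theta}
\theta_k[\eta]=\sum_\mu\frac{q_\mu}{1-\xi/\xi_k(p_\mu)}\,\frac{\dd\xi}{\xi},
\end{equation}
where terms with $\xi_k(p_\mu)=0$ are zero. These forms have simple poles. At each point of the chain, their residues and those of $\eta$ add up to zero. By the residue theorem and induction on $k$, these two properties characterise them.

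\begin{definition}
The line $E_k$ is \emph{charged} if $\theta_k[\omega_1^{1/2}]\neq0$. The curve $\widehat C$ is the union, over all clusters, of $C$ and of the charged lines. Its connected components are the \emph{blocks}. A curve is \emph{nodal} if it is smooth apart from transverse crossings of two smooth branches.
\end{definition}

If $\omega_1^{1/2}=0$, then $\widehat C=C$. We use the same letter for a block and for the union of the branches $U_\mu$ that it contains.

\subsection{Spaces of regular forms}

Let $\Gamma$ be a union of branches of one cluster, and $r_\Gamma$ the degree of $x$ on $\Gamma$. For a germ of meromorphic form $\eta=\varphi\,\dd x/x$ on $\Gamma$, set
\[
P_\Gamma(x,u)=\prod_z\big(u-w(z)\big),\qquad\cP_\Gamma\eta=-P_\Gamma\sum_z\frac{\varphi(z)}{u-w(z)},
\]
where $z$ runs over the fibre of $x$ in $\Gamma$. The map $\cP_\Gamma$ is a bijection onto the polynomials in $u$ of degree less than $r_\Gamma$ with coefficients meromorphic in $x$. Its inverse is
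\begin{equation}\label{inv}
F\longmapsto-\frac{F(x,w)}{\partial_uP_\Gamma(x,w)}\,\frac{\dd x}{x},
\end{equation}
which is, up to sign, the Poincar\'e residue of $F\Omega/P_\Gamma$.

\begin{lemma}\label{log}
If $\eta$ is logarithmic, then $v_k(\cP_\Gamma\eta)\geq v_k(P_\Gamma)-1$, and
\[
\frac{u\,\cP_\Gamma\eta}{P_\Gamma}\Big|_{E_k}\frac{\dd\xi}{\xi}=-\theta_k[\eta].
\]
In particular, $v_k(\cP_\Gamma\eta)\geq v_k(P_\Gamma)$ if and only if $\theta_k[\eta]=0$.
\end{lemma}

\begin{proof}
Put $x=\xi u^k$ with $\xi$ generic, and let $u\to0$. On $U_\mu$, the function $\varphi$ tends to $q_\mu/\deg(x|_{U_\mu})$. The ratios $w(z)/u$ tend to $0$ if $\xi_k(p_\mu)=\infty$, and to $\infty$ if $\xi_k(p_\mu)=0$. Otherwise they tend to the $k$-th roots of $\xi/\xi_k(p_\mu)$, each equally often. Summing $\varphi(z)/(1-w(z)/u)$ gives \eqref{theta}.
\end{proof}

For a block $B$, put $\nu_k=v_k(P_B)-1$ if $E_k\subset B$, and $\nu_k=v_k(P_B)$ otherwise. Define
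\[
M_B=\big\{F\in\CC\{x\}[u]\ :\ \deg_uF\leq r_B,\quad v_k(F)\geq\nu_k\ \text{ for all }k\geq1\big\}.
\]
Membership in $M_B$ is a condition on the monomials of $F$. The inequalities say that the polar divisor of $F\Omega/P_B$ on $S$ is at most $B$. We call a form $\eta$ \emph{regular} if $\cP_B\eta\in M_B$ for every block, and we denote by $\cR$ the space of regular forms.

\begin{lemma}\label{M}
Let $B$ be a block.
\begin{itemize}
\item[(i)] There is a partition $\lambda$ with $|\lambda|\leq r_B$ and $\nu_k=\sum_{l\geq1}\min(k,\lambda_l)$. A generic $F\in M_B$ \emph{splits}: it is a product $\prod_{l\geq0}F_l$ in $\CC\{x\}[u]$, where $\deg F_0\leq r_B-|\lambda|$ and, for $l\geq1$, $F_l$ is monic with $F_l(0,u)=u^{\lambda_l}$.
\item[(ii)] The form $\omega_1^{1/2}$ is regular. So is any logarithmic form whose total residue on each block is zero.
\item[(iii)] Let $F\in M_B$. Then $F/P_B$ is bounded on the branches of the cluster which are not in $B$. If $B$ is nodal, $F/\partial_uP_B$ is bounded on the branches of $B$.
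\end{itemize}
\end{lemma}

\begin{proof}
(i) The divisor of $P_B$ is $B+\sum\nu_kE_k$. Hence $B\cdot E_k=2\nu_k-\nu_{k-1}-\nu_{k+1}$, with $\nu_0=0$. This number is nonnegative. Indeed, if $E_k\subset B$, the nonzero form $\theta_k[\omega_1^{1/2}]$ has at least two poles, and each of them lies on another component of $B$. Moreover $\nu_k$ is eventually constant, equal to $r_B$ or $r_B-1$. We can therefore take the partition having $B\cdot E_k$ parts equal to $k$.

For generic $F$, the Newton polygon has an edge of lattice length $B\cdot E_k$ on the line of weight $\nu_k$, and the edge polynomials have simple roots. This is a Zariski open condition on finitely many coefficients. The germ $\{F=0\}$ at the origin then has one branch $x=c_lu^{\lambda_l}+\cdots$ for each part. We take for $F_l$ its Weierstrass polynomial, and for $F_0$ the remaining factor.

(ii) By Lemma~\ref{log}, we need $\theta_k[\eta|_B]=0$ when $E_k\not\subset B$. In that case $\xi_k(p_\mu)$ is the same for all branches of $B$, which settles the case of total residue zero. For $\eta=\omega_1^{1/2}$, the forms $\theta_k[\eta]$ on the lines of $B$, completed by $0$ on the other lines, have the two properties which characterise $\theta_k[\eta|_B]$.

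(iii) The function $F/P_B$ has no pole outside $B$. The Poincar\'e residue of a form with simple poles along a nodal curve is logarithmic.
\end{proof}

\subsection{Loop equations and topological recursion}

Let $\tilde\rho_n^g$ be defined by \eqref{rho}, with $\mathfrak f(z)$ replaced by the fibre of $x$ in the block of $z$.

\begin{definition}
The \emph{abstract loop equation} of index $(n,g)$ is the condition
\[
\omega_n^g(\cdot,z_I)+\tilde\rho_n^g(\cdot\,;z_I)\in\cR
\]
for all $z_I$ away from the centres.
\end{definition}

At level $1$ we have $\tilde\rho_n^g=0$, and the equations hold by Lemma~\ref{M}(ii). At a ramification point of the type considered in \cite{BEO}, we have $\nu_k=2$ for all $k$. The coefficients of $u$ and $1$ in $\cP_B(\omega_n^g+\tilde\rho_n^g)$ must then be $O(x)$ and $O(x^2)$. By \eqref{one-point} below, these are the linear and quadratic loop equations of \cite{BEO}.

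Regular forms have poles of bounded order, so $\mathcal V=\cN\cap\cR$ has finite dimension. Choose a complement $\mathcal W$ of $\mathcal V$ in $\cN$. Let $\Pi$ be the projection of $\cN+\cR$ onto $\mathcal W$ along $\cR$, and $\Pi_i$ its action on the $i$-th variable.

\begin{proposition}\label{ext}
On any spectral curve, a solution of the loop equations at levels less than $L$ extends to level $L$. The extensions are exactly
\begin{equation}\label{general}
\omega_n^g=\varphi_n^g-\sum_{i=1}^n(1-\Pi_1)\cdots(1-\Pi_{i-1})\,\Pi_i\,\tilde\rho_n^g\big(z_i;(z_j)_{j\neq i}\big),
\end{equation}
where $\varphi_n^g$ is symmetric, without residues, and regular in each variable. Normalised solutions correspond bijectively to arbitrary choices of $\varphi_n^g\in\mathrm{Sym}^n\mathcal V$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
For any spectral curve, the following are equivalent:
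\begin{itemize}
\item[(a)] the topological recursion is symmetric;
\item[(b)] it is symmetric up to genus $1$;
\item[(c)] the curve $\widehat C$ is nodal.
\end{itemize}
When they hold, the abstract loop equations have a unique normalised solution, and it is given by \eqref{TR}. If no line is charged, for instance if $\omega_1^{1/2}=0$, they are also equivalent to the symmetry of $\omega_3^0$ and $\omega_4^0$.
\end{theorem}

\section{Construction of the solutions}\label{S3}

\subsection{Generating series}

Consider any family. Fix spectator points $z_i$ away from the centres, and commuting variables $\tau_i$ with $\tau_i^2=0$. Write $\tau_I=\prod_{i\in I}\tau_i$. We define a formal random function $J$ on $\Sigma$ by its cumulants at distinct points:
\[
\big\langle J(\zeta_1)\cdots J(\zeta_m)\big\rangle_c\ \prod_{j=1}^m\frac{\dd x}{x}(\zeta_j)=\sum_{g,I}\eps^{2g-2+2m+|I|}\,\tau_I\,\omega^g_{m+|I|}(\zeta_1,\ldots,\zeta_m,z_I),
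\]
where $\omega_1^0$ is replaced by $w\,\dd x/x$. Moments are defined by the usual sum over partitions. Let $\cQ_B(x,u)=\prod_z(u-J(z))$, the product being over the fibre of $x$ in $B$. Then
\begin{equation}\label{one-point}
\langle\cQ_B\rangle=P_B+\sum_{(g,I)\neq(0,\emptyset)}\eps^{2g+|I|}\,\tau_I\,\cP_B\big(\omega^g_{|I|+1}+\tilde\rho^g_{|I|+1}\big).
\end{equation}
Indeed, both sides are monic of degree $r_B$, and they agree at each $u=w(z)$ by \eqref{rho} and \eqref{inv}. So the loop equations at levels less than $L$ say that $\langle\cQ_B\rangle$ has coefficients in $M_B$ modulo $\eps^L$.

The coefficient of $u^{r_B-1}$ in \eqref{one-point} shows that $\tilde\rho_n^g$ has trace zero, hence total residue zero, on each block. Lemma~\ref{M}(ii) applied to $\tilde\rho_n^g-\mathcal K\tilde\rho_n^g$ gives $\tilde\rho_n^g\in\cN+\cR$. Thus \eqref{general} makes sense.

Fix blocks $B_1,\ldots,B_m$, not necessarily distinct, and set
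\[
G=\Big\langle\prod_{j=1}^m\cQ_{B_j}(x_j,u_j)\Big\rangle.
\]
It is invariant under the group $\mathfrak S$ of permutations of the pairs $(x_j,u_j)$ which preserve $j\mapsto B_j$. Let $\mathcal A$ be the ring of power series in $\eps$ whose coefficients are polynomial in the $u_j,\tau_i$ and meromorphic in the $x_j$ near $0$, with poles only on $x_j=0$ and on the diagonals $x_i=x_j$ for $B_i=B_j$. Then $G\in\mathcal A$. The relation between moments and cumulants gives
\begin{equation}\label{insert}
G=\sum_Z(-\eps)^{|Z|}\,\partial_Z\big\langle\cQ_{B_1}(x_1,u_1)\big\rangle\ \Big\langle\prod_{z\notin Z}\big(u_{j(z)}-J(z)\big)\Big\rangle.
\end{equation}
Here $z$ runs over the fibres of $x_2,\ldots,x_m$, the index $j(z)$ is that of its fibre, and $Z$ runs over the sets of such points. The operation $\partial_Z$ adds the points of $Z$ to the spectators, extracts the coefficient of their variables $\tau$, and divides by their forms $\dd x/x$.

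We say that an element of $\mathcal A$ \emph{lies in $M$} if, for each $j$, its expansion as $x_j\to0$, the other variables being fixed and generic, only contains monomials of $M_{B_j}$. By \eqref{insert}, the loop equations at levels less than $L$ imply that $G$ lies in $M$ modulo $\eps^L$.

\subsection{Behaviour on the diagonals}

For $i\neq j$ with $B_i=B_j$, introduce
\[
\gamma=\frac{\eps^2x_ix_j}{(x_i-x_j)^2},\qquad\sigma=u_i+u_j,\qquad\pi=u_iu_j+\gamma,\qquad\delta=(x_i-x_j)(u_i-u_j).
\]
Any element of $\mathcal A$ can be written uniquely as $A+\delta A'$, where $A$ and $A'$ are expressed in $\sigma,\pi$ instead of $u_i,u_j$. We call it \emph{tame} if, for all such pairs, the coefficients of $A$ and $A'$ have no pole on $x_i=x_j$. Tame elements form a ring, because $\delta^2=(x_i-x_j)^2(\sigma^2-4\pi)+4\eps^2x_ix_j$. If an element is $O(\eps^L)$, so are $A$ and $A'$. Since $\gamma=O(\eps^2)$, we obtain:
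\begin{equation}\label{two}
\text{if a tame element is $O(\eps^L)$, its coefficients of $\eps^L$ and $\eps^{L+1}$ have no pole on the diagonals.}
\end{equation}

\begin{lemma}\label{tame}
For any family, $G$ is tame.
\end{lemma}

\begin{proof}
Near a generic point of $x_i=x_j$, label the sheets by $s$. Let $J_s$ and $J'_s$ be the values of $J$ on the sheet $s$ above $x_i$ and $x_j$. All cumulants are holomorphic functions of the positions of their arguments, except that $\langle J_sJ_s'\rangle_c$ contains the term $\gamma$. Let $\langle\cdot\rangle'$ be the expectation obtained by removing this term. Then $G$ is the $\langle\cdot\rangle'$-expectation of the product of the other factors $\cQ_{B_l}$ with
\[
\prod_s\big[(u_i-J_s)(u_j-J_s')+\gamma\big]=\prod_s\Big[\pi-\frac\sigma2(J_s+J_s')+J_sJ_s'+\frac\delta2\,\frac{J_s-J_s'}{x_i-x_j}\Big].
\]
We conclude because divided differences of holomorphic functions are holomorphic.
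\end{proof}

We now construct explicit tame elements. For a block $B$, consider the Calogero--Moser matrices (see e.g.\ \cite{Wi}), in trigonometric form, indexed by the $j$ such that $B_j=B$:
\[
\bX=\mathrm{diag}(x_j),\qquad\bL_{jj}=u_j,\qquad\bL_{jl}=\frac{\eps x_j}{x_j-x_l}\quad(j\neq l).
\]
For $F=\sum_{s=0}^dc_s(x)u^s\in\CC\{x\}[u]$, put $\sD_B[F]=\det\big(\sum_sc_s(\bX)\bL^s\big)$.

\begin{lemma}\label{CM}
The function $\sD_B[F]$ is $\mathfrak S$-invariant and tame. It has degree at most $d$ in each $u_j$, and equals $\prod_jF(x_j,u_j)$ at $\eps=0$. It has no pole on $x_j=0$, and its value there is divisible by $F(0,u_j)$.
\end{lemma}

\begin{proof}
Invariance and the value at $\eps=0$ are clear. At $x_j=0$, the $j$-th row of the matrix has the single entry $F(0,u_j)$, which gives the last claim. The function $\sD_B[F]$ is also the determinant of the block matrix with first row $(c_0(\bX),\ldots,c_d(\bX))$ and $d$ further rows $(\ldots,0,-\bL,1,0,\ldots)$. There $u_j$ occurs in $d$ entries, which bounds the degree.

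For tameness, it is enough to treat the trace of a word in $\bL$ and in holomorphic functions of $\bX$. Let $X_0$ and $L_0$ be the $2\times2$ blocks with indices $i,j$, and $\mathbf 1=(1,1)^T$. The two off-diagonal blocks of $\bL$ have columns $(X_0-x_l)^{-1}\eps X_0\mathbf 1$ and rows $\eps x_l\mathbf 1^T(x_l-X_0)^{-1}$, for $l\neq i,j$. Moreover
\[
\eps X_0\mathbf 1\mathbf 1^T=[X_0,L_0]+\eps X_0.
\]
Expand the trace by blocks, and use this identity each time a column is followed by a row. We obtain a combination of traces of words in $X_0$ and $L_0$. Its coefficients do not involve $u_i,u_j$ and have no pole on $x_i=x_j$. By the Cayley--Hamilton theorem, these traces are polynomials in $x_i+x_j$, $x_ix_j$ and
\[
\mathrm{tr}\,L_0=\sigma,\qquad\det L_0=\pi,\qquad2\,\mathrm{tr}\,X_0L_0=(x_i+x_j)\sigma+\delta.\qedhere
\]
\end{proof}

We call \emph{standard} a function of the form
\[
c(x_1,\ldots,x_m)\prod_B\prod_{l\geq0}\sD_B[F_{B,l}],
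\]
where $c$ is holomorphic and $\mathfrak S$-invariant, and each $F_B=\prod_lF_{B,l}$ is a split element of $M_B$. It is tame, invariant, and of degree at most $r_{B_j}$ in $u_j$. It also lies in $M$. Indeed, by Lemma~\ref{CM}, the factor of index $l\geq1$ has $v_k\geq\min(k,\lambda_l)$ in each of its pairs of variables.

\begin{lemma}\label{structure}
If the loop equations hold at levels less than $L$, then $G$ is equal modulo $\eps^L$ to a $\CC[\eps,\tau]$-linear combination of standard functions.
\end{lemma}

\begin{proof}
Suppose that, after subtracting such a combination, the remainder is $O(\eps^l)$ with $l<L$. Let $H$ be its coefficient of $\eps^l\tau_I$. It is invariant and lies in $M$, and by \eqref{two} it has no pole on the diagonals. So $H$ is holomorphic, and all its monomials belong to $\bigotimes_jM_{B_j}$.

The ring of holomorphic germs in $x_1,\ldots,x_m$ is generated over its $\mathfrak S$-invariant subring by finitely many monomials. By averaging over $\mathfrak S$, we can write $H$ as a finite combination, with invariant holomorphic coefficients, of invariant polynomials in $\bigotimes_jM_{B_j}$. By polarisation, these polynomials are spanned by the products $\prod_jF_{B_j}(x_j,u_j)$ with $F_B\in M_B$. By Zariski density we may take the $F_B$ split. Thus $H$ is the value at $\eps=0$ of a sum of standard functions. We subtract $\eps^l\tau_I$ times this sum, and continue.
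\end{proof}

\subsection{Proof of Proposition~\ref{ext}}

We have $L\geq2$. Complete the given forms by zero at levels $L$ and higher, and consider $G$ for two blocks $B,B'$. Let $\ell$ extract the coefficient of a monomial in $(x_1,u_1)$ which is not in $M_B$. Let $\ell'$ do the same in $(x_2,u_2)$ for $M_{B'}$. A standard function is killed by both $\ell'\ell$ and $\ell\ell'$. On a function without pole on the diagonal, $\ell$ and $\ell'$ commute. Hence Lemmas~\ref{tame} and~\ref{structure}, together with \eqref{two}, give
\begin{equation}\label{commute}
\ell'\ell\,G=\ell\ell'\,G+O(\eps^{L+2}).
\end{equation}

We compute the left-hand side with \eqref{insert}, knowing that $\ell\langle\cQ_B\rangle$ and $\ell'\langle\cQ_{B'}\rangle$ are $O(\eps^L)$. The term $Z=\emptyset$ is $O(\eps^{2L})$, and the terms with $|Z|\geq2$ are $O(\eps^{L+2})$. The terms with $|Z|=1$ give
\[
\ell'\ell\,G=\eps^{L+1}\sum_{2g+|I|+1=L}\tau_I\,(\ell'\cP_{B'})_{z'}\,(\ell\cP_B)_z\ \tilde\rho^g_{|I|+2}(z;z',z_I)+O(\eps^{L+2}).
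\]

For $(n,g)$ of level $L$, set $s_i=-\Pi_i\tilde\rho_n^g(z_i;(z_j)_{j\neq i})$. In the variables $z_j$ with $j\neq i$, this form is built from finitely many Laurent coefficients of $\omega_2^0$ and of stable forms of lower level. So it has no residues, it has poles only at the centres, and it belongs to $\cN^{\otimes n}$ if the lower forms are normalised. The common kernel of the functionals $\ell\cP_B$ is $\cR$. Therefore \eqref{commute} means that
\[
\Pi_js_i=\Pi_is_j\qquad\text{for all }i,j.
\]
Put $s=\sum_i(1-\Pi_1)\cdots(1-\Pi_{i-1})s_i$. Using these relations, the sum telescopes to $\Pi_js=s_j$. Also $\prod_j(1-\Pi_j)s=0$. These properties determine $s$ and are invariant under permutations, so $s$ is symmetric. A symmetric form $\omega_n^g$ satisfies the loop equation if and only if $\Pi_j\omega_n^g=s_j$ for all $j$. This says that $\omega_n^g-s$ is regular in each variable.\hfill$\square$

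\subsection{The nodal case}\label{suff}

Assume that $\widehat C$ is nodal. By Lemma~\ref{M}(iii), regular forms are logarithmic, so $\mathcal V=0$. Proposition~\ref{ext} gives a unique normalised solution. We show that $\omega_n^g+\rho_n^g$ is logarithmic for this solution. Applying $\mathcal K$ then gives \eqref{TR}, and proves (c)$\Rightarrow$(a).

Let $z$ lie in a block $B$. Then $\mathfrak f(z)$ is the disjoint union of the fibres $\{z'\in B_j:x(z')=x_j\}$. Here $(B_j,x_j)$ runs over the blocks above the same disc and over the corresponding roots of $\sx(z)$. We take $(B_1,x_1)=(B,x(z))$. Define $u_j$ by $\omega_1^0(z)=(\chi_j(x_j)+u_j)\,\dd x_j/x_j$, where $\chi_j$ is the polynomial of the cluster of $B_j$. The expansion which gave \eqref{one-point} now gives
\begin{equation}\label{full}
\sum_{(g,I)\neq(0,\emptyset)}\eps^{2g+|I|}\tau_I\big(\omega^g_{|I|+1}+\rho^g_{|I|+1}\big)=-\frac{G}{\partial_uP_B(x_1,u_1)\prod_{j\geq2}P_{B_j}(x_j,u_j)}\,\frac{\dd x}{x}.
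\end{equation}
We must show that the fraction is bounded when $z$ tends to a centre. By Lemma~\ref{structure}, we may replace $G$ by a standard function. We can then treat separately the factors belonging to each block $B'$. The corresponding $x_j$ have constant ratios, so the off-diagonal entries of $\bL$ do not depend on $z$.

If $B'$ is in another cluster, the $u_j$ stay away from $0$, and $P_{B'}(x_j,u_j)\sim u_j^{r_{B'}}$. The degree bound of Lemma~\ref{CM} then suffices.

If $B'$ is in the cluster of $B$, one index $j_0$ has $(x_{j_0},u_{j_0})=(x,w)$. For the other indices, $1/u_j=O(x)$ and $P_{B'}(x_j,u_j)\sim u_j^{r_{B'}}$. For $l\geq1$, the ratio $\sD_{B'}[F_l]/\prod_{j\neq j_0}u_j^{\lambda_l}$ is a polynomial in $w$ and the $1/u_j$, with coefficients holomorphic in $x$. At $\bX=0$ its numerator is $(\det\bL)^{\lambda_l}$. So the ratio is $w^{\lambda_l}+O(x)$. The analogous ratio for $l=0$, with exponent $r_{B'}-|\lambda|$, is bounded. The product of all these ratios is therefore
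\[
O\Big(\prod_{l\geq1}\big(|x|+|w|^{\lambda_l}\big)\Big).
\]
This bound is a sum of moduli of monomials of $M_{B'}$. It remains to divide by $P_{B'}(x,w)$ if $B'\neq B$, or by $\partial_uP_B(x,w)$ if $B'=B$. The result is bounded by Lemma~\ref{M}(iii).\hfill$\square$

\section{Obstructions to symmetry}\label{S4}

\subsection{A deformation of the curve}

Define the \emph{tree parts} $\check\omega_n^g$ by the recursion \eqref{TR}, keeping in \eqref{calE} only the terms in which all $|Z_l|=1$. They coincide with $\omega_n^g$ for $g\leq\frac12$. Introduce variables $t_i$, write $\partial_i=\partial/\partial t_i$, and let $\Lambda$ be the integral domain of series in $t$ whose homogeneous components are polynomials. Put
\[
\eta=\omega_1^0+\eps\,\omega_1^{1/2}+\sum_it_i\,\dd\phi_i+\sum_{(n,g)\text{ stable}}\frac{\eps^{2g}}{(n-1)!}\,\check\omega_n^g\big|_{\psi_i\to t_i},
\]
where the substitution is made in the last $n-1$ variables. The homogeneous components of $\eta$ in $(t,\eps)$, and of the functions $h$ below, are Laurent series in $z$ with coefficients polynomial in $t$. The statements of this paragraph hold up to any order in $t$ or $\eps$ at which the tree parts involved are symmetric. That symmetry means that
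\[
\partial_j\eta=\dd\phi_j+\sum_i\mathcal F_{ij}\psi_i\qquad\text{with}\qquad\mathcal F_{ij}=\mathcal F_{ji}.
\]

\begin{lemma}\label{lagr}
If a function $h$ satisfies $\Res h\,\partial_j\eta=0$ for all $j$, then $\dd h=D\eta$ for a derivation $D=\sum_i\beta_i\partial_i$ with $\beta_i\in\Lambda[[\eps]]$.
\end{lemma}

\begin{proof}
Write $\dd h=\sum_i(\beta_i\dd\phi_i+\beta_i'\psi_i)$. The antisymmetric pairing $\Res(\int\eta_1)\eta_2$ vanishes on holomorphic forms. It vanishes on $\cN$ because $\omega_2^0$ is symmetric. Since $\Res\phi_i\psi_j=\delta_{ij}$, the hypothesis reads $\beta_j'=\sum_i\beta_i\mathcal F_{ij}$. The symmetry of $\mathcal F$ gives the claim.
\end{proof}

On a cluster, write $\eta=(\chi+W)\,\dd x/x$. Let $\{h,F\}=x(\partial_xh\,\partial_uF-\partial_uh\,\partial_xF)$ be the Poisson bracket of $\Omega$. It has the same expression in the coordinates $(\xi,u)$, and it lowers each weight by $1$. We shall apply Lemma~\ref{lagr} to functions equal to $h(x,W)$ on some branches and to $0$ on the others. If $\Phi$ is a series with $\Phi(x,W)=0$ on those branches, differentiating this equation turns $\dd h=D\eta$ into
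\begin{equation}\label{flow}
\big(\{h,\Phi\}+D\Phi\big)(x,W)=0.
\end{equation}

Let $\bP_\Gamma=\prod_z(u-W(z))$ be the deformation of $P_\Gamma$. Let $\Gamma_p$ be the union of the branches with $p_\mu=p$.

\begin{lemma}\label{local}
If $\Gamma$ is a cluster, each coefficient of $\bP_\Gamma-P_\Gamma$ in $(t,\eps)$ is the image by $\cP_\Gamma$ of a logarithmic form. At $\eps=0$ the same holds for $\Gamma=\Gamma_p$, and moreover $v_k(\bP_{\Gamma_p})\geq v_k(P_{\Gamma_p})$ for all $k$.
\end{lemma}

\begin{proof}
Decompose $\mathfrak f(z)$ as in \eqref{full}, using clusters, or the sets $\Gamma_p$, instead of blocks. The recursion for the tree parts says that
\[
\frac{\bP_\Gamma(x,w)}{\partial_uP_\Gamma(x,w)}\cdot\prod_{j\geq2}\frac{\bP_{\Gamma_j}(x_j,u_j)}{P_{\Gamma_j}(x_j,u_j)}
\]
has bounded coefficients. We want the same for the first factor, and we argue by induction on the total degree in $(t,\eps)$. The first factor has no term of degree $0$, and the other factors start with $1$. So it is enough that the other factors be bounded in the degrees already treated.

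This is clear when $u_j$ stays away from $0$, because the image of a logarithmic form is holomorphic in $x$. In the second statement there remain the factors $\bP_{\Gamma_q}/P_{\Gamma_q}$ evaluated at $(x,w)$, for $q\neq p$ in the same cluster. They are holomorphic at $p$ by the inequality on $v_k$. Finally, this inequality follows in the new degree from Lemma~\ref{log}. Indeed, the coefficient of $u^{r_\Gamma-1}$ shows that the logarithmic form has the same total residue on $\Gamma_p$ as the corresponding coefficient of $\eta$, and this is zero at $\eps=0$.
\end{proof}

\subsection{Genus $0$}

Set $\eps=0$, and let $p=p_\mu$. Let $\mathcal O$ be the local ring of $S$ at $p$, with maximal ideal $\mathfrak m$. Divide $\bP_{\Gamma_p}$ by a local equation of $\sum_kv_k(P_{\Gamma_p})E_k$. By Lemma~\ref{local}, we obtain a series $\Phi$ in $t$ with coefficients in $\mathcal O$. Its constant term $\Phi_0$ is a reduced equation of $C$.

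\begin{lemma}\label{zero}
If $\omega_3^0$ and $\omega_4^0$ are symmetric, then $C$ is nodal at $p$, and the series $\Phi(p)$ is not zero.
\end{lemma}

\begin{proof}
The hypothesis allows us to use Lemma~\ref{local} up to degree $3$ in $t$, and Lemma~\ref{lagr} up to degree $2$. Let $h\in\mathcal O$. By Cauchy's formula in $u$, the sum of the residues of $h(x,W)\,\partial_j\eta$ on $\Gamma_p$ is proportional to
\[
\int_T h\,\frac{\partial_j\Phi}{\Phi}\,\Omega,
\]
where $T$ is the boundary of a tubular neighbourhood of the link of $C$ in a small sphere around $p$. Each coefficient of the integrand is holomorphic outside $C$, and $T$ bounds the exterior of the link. So the integral vanishes, and \eqref{flow} holds. Since $\Phi_0$ is reduced, an induction on the degree shows that $\{h,\Phi\}+D\Phi$ is a multiple of $\Phi$ up to degree $2$.

Let $\mathfrak b_d\subseteq\mathcal O$ be the ideal generated by the coefficients of $\Phi$ of degree at most $d$. Ideals of $\mathcal O$ are $\mathfrak m$-adically closed, so the infinite sum in $D$ is harmless, and $\{h,\mathfrak b_d\}\subseteq\mathfrak b_{d+1}$ for $d\leq2$. As $\Omega$ is symplectic, $\mathfrak b_3$ contains all derivatives of $\Phi_0$ of order at most $3$.

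Let $\mathfrak a$ be the ideal of those $F\in\mathcal O$ for which the Poincar\'e residue of $F\Omega/\Phi_0$ is logarithmic. By Lemma~\ref{local}, $\mathfrak b_3\subseteq\mathfrak a$. Let $m$ be the multiplicity of $C$ at $p$. If the residue of $F\Omega/\Phi_0$ is holomorphic on every branch, then $F\in\mathfrak m^{m-1}$: this is the classical adjoint condition \cite[Chapter 4]{CA}. Hence $\mathfrak m\mathfrak a\subseteq\mathfrak m^{m-1}$. If $m\geq3$, some third derivative of $\Phi_0$ has order $m-3$, which contradicts this inclusion.

So $m\leq2$, and therefore $\mathfrak b_3=\mathfrak a=\mathcal O$. This gives $\Phi(p)\neq0$. If $m=2$, the curve is $b^2=a^s$ in suitable local coordinates, and $1\in\mathfrak a$ says that $\dd a/b$ is logarithmic. This forces $s=2$.
\end{proof}

Together with \S\ref{suff}, this proves Theorem~\ref{main} when no line is charged.

\subsection{Genus $\frac12$}

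From now on we assume (b). The curve $C$ is nodal, so the recursion with $\omega_1^{1/2}$ replaced by $0$ is symmetric. The genus $1$ step is linear in the forms of genus $1$, and its terms which are not of tree type only involve genus $0$. Therefore $\check\omega_n^1=\omega_n^1-\omega_n^1|_{\omega_1^{1/2}=0}$, which is symmetric. We may thus use $\eta$ modulo $\eps^3$.

Fix a cluster, and drop it from the notation in $P$, $\bP$ and $r$. The subscripts $\pm$ denote the parts of nonnegative and negative degree in $u$, in the coordinates $(x,u)$. The next identity involves the dispersionless form of Adler's map \cite{Ad}.

\begin{lemma}\label{adler}
Let $\Xi$ be a Laurent polynomial in $x,u$, let $h=(\Xi\bP)_+$, and let $s\leq3$. If the coefficient of $x^0u^{-1}$ in $\Xi\bP$ vanishes modulo $\eps^s$, there is a derivation $D$ as in Lemma~\ref{lagr} such that
\begin{equation}\label{Ad}
\bP\,\{\Xi,\bP\}_+-\{h,\bP\}=D\bP\qquad\text{modulo }\eps^s.
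\end{equation}
\end{lemma}

\begin{proof}
As $u\to\infty$, we have $\Xi\,\partial_j\bP=h\,\partial_j\bP/\bP+O(u^{-2})$. The coefficient of $x^0u^{-1}$ on the right is $-\Res h(x,W)\,\partial_j\eta$, and it vanishes by hypothesis. So \eqref{flow} holds with $\Phi=\bP$, and the two sides of \eqref{Ad} agree at the $r$ roots $W(z)$. Both have degree less than $r$, since the left-hand side equals $\{(\Xi\bP)_-,\bP\}-\bP\{\Xi,\bP\}_-$.
\end{proof}

Write $\bP=\bP^0+\eps\bP^1+\eps^2\bP^2$, and $n_k=v_k(P)$, with $n_0=0$. By Lemmas~\ref{log} and~\ref{local}, we have $v_k(\bP^0)\geq n_k$ and $v_k(\bP)\geq n_k-1$. Fix $k$, and write $n=n_k$. Let $u^nf(\xi)$ be the part of weight $n$ of $\bP^0$, and $u^{n-1}N(\xi)$ the part of weight $n-1$ of $\bP^1$.

By the inequalities for $k\pm1$, where $v_0$ is the order in $u$, the polynomials $f,N\in\Lambda[\xi]$ only contain powers $\xi^i$ with
\[
i_-:=n_{k+1}-n_k\ \leq\ i\ \leq\ i_+:=n_k-n_{k-1}.
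\]
We regard them as binary forms of degree $i_+-i_-=C\cdot E_k$ on $E_k$. The divisor of $f|_{t=0}$ is the intersection of $C$ with $E_k$. Since $\bP^0$ is the product of the $\bP_{\Gamma_p}$ at $\eps=0$, Lemma~\ref{zero} shows that $f(p)\neq0$ in $\Lambda$ for every $p\in E_k$. By Lemma~\ref{log}, $E_k$ is charged if and only if $N|_{t=0}\neq0$.

\begin{lemma}\label{half}
Suppose that $N$ vanishes at a point $p$ with $\xi(p)\neq0,\infty$, or vanishes to order $2$ at a point $p$ with $\xi(p)\in\{0,\infty\}$. Then $N=0$.
\end{lemma}

\begin{proof}
Put $\xi_p=\xi(p)$, and take $\Xi=u^{-n}c(\xi)$ with
\[
c=\xi^{-i_--1}\ \ \text{if }\xi_p=0,\qquad c=\xi^{-i_++1}\ \ \text{if }\xi_p=\infty,\qquad c=\frac{\xi^{-i_+-1}}{\xi-\xi_p}\ \ \text{otherwise}.
\]
In the last case we expand at $\xi=0$; terms of high degree do not contribute and may be dropped. In all cases $cN$ has no constant term, so \eqref{Ad} holds modulo $\eps^2$.

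Give weight $1$ to $\eps$, and put $\tilde\eps=\eps/u$. Then $\bP$ and $D\bP$ have weight at least $n$, and the leading part of $\bP$ is $u^n(f+\tilde\eps N)$. The function $h$ has weight at least $0$. Its part of weight $0$ is $h_0+\tilde\eps h_1$, where $h_0=[cf]_{\leq0}$ and $h_1=[cN]_{<0}$ are truncations in powers of $\xi$. The part of weight $n-1$ of \eqref{Ad} shows that
\[
\{h_0+\tilde\eps h_1,\ f+\tilde\eps N\}=-\frac{\xi\tilde\eps}{u}\,(h_0'N-h_1f')
\]
is a multiple of $f+\tilde\eps N$ modulo $\eps^2$. Hence $f$ divides $h_0'N-h_1f'$ in $\Lambda[\xi^{\pm1}]$. In the three cases, up to an additive constant in $h_0$,
\[
(h_0,h_1)=\Big(\frac{f_{i_-}}{\xi},\,0\Big),\qquad\big(cf-f_{i_+}\xi,\ cN\big),\qquad\Big(cf-\frac{\xi_p^{-i_+-1}f(\xi_p)}{\xi-\xi_p},\ cN\Big),
\]
where $f_i$ is the coefficient of $\xi^i$. So $f$ divides $f_{i_-}N$, $f_{i_+}N$ or $f(\xi_p)N$ respectively, after multiplication by $(\xi-\xi_p)^2$ in the last case. As $f(p)\neq0$, it divides $N$ over the fraction field of $\Lambda$. The two binary forms have the same degree, and $f$ does not vanish at $0$ or $\infty$, so they are proportional. Evaluating at $p$ gives $N=0$.
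\end{proof}

By Lemmas~\ref{log} and~\ref{local}, each coefficient in $t$ of $(N/f|_{t=0})\,\dd\xi/\xi$ has at most simple poles. Therefore
\begin{equation}\label{order}
\mathrm{ord}_pN\geq(C\cdot E_k)_p-1\quad\text{if }\xi(p)\neq0,\infty,\qquad\qquad\mathrm{ord}_pN\geq(C\cdot E_k)_p\quad\text{otherwise}.
\end{equation}
The same bounds hold for the part of weight $n-1$ of $\bP^2$. Lemma~\ref{half} now shows that $(C\cdot E_k)_p\leq1$ at every point $p$ of a charged line. So $\widehat C$ is nodal, unless $C$ passes through a corner between two charged lines.

\subsection{Genus $1$}

Suppose that $C$ passes through $p=E_k\cap E_{k+1}$, and that both lines are charged. In the chart \eqref{chart}, write
\[
\bP=V\sum_{i,j\geq0}e_{ij}\,a^ib^j,\qquad V=a^{n_{k+1}-1}\,b^{n-1},\qquad n=n_k.
\]
The coefficients $e_{i0}$ and $e_{0j}$ are $O(\eps)$. By \eqref{order}, applied to $\bP^1$ and $\bP^2$, we have $e_{00}=0$. So Lemma~\ref{adler} applies to $\Xi=1/(uV)$ with $s=3$.

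We use the weight $v_k$, giving now weight $0$ to $\eps$. Recall that $a=\xi$ and $b=u/\xi$. The part of weight $n-1$ of $\bP$ is $\bP_*=\eps u^{n-1}N+O(\eps^2)$. The coefficient $e_{ij}$ contributes a multiple of $\xi^{i-j}u^{j-1}$ to $\Xi\bP$, and a multiple of $\xi^{i-j}u^{j-2}$ to $\{\Xi,\bP\}$. Keeping the terms of nonnegative degree in $u$ at fixed $x$, we find
\[
h=\frac{e_{01}}{\xi}+e_{11}+(\text{weight}\geq1),\qquad\{\Xi,\bP\}_+=-\frac{n\,e_{01}}{\xi u}+(\text{weight}\geq0).
\]
Hence the part of weight $n-2$ of the left-hand side of \eqref{Ad} is
\[
-\frac{n\,e_{01}\bP_*}{\xi u}+\frac{(n-1)\,e_{01}\bP_*}{\xi u}=-\frac{e_{01}\bP_*}{\xi u}.
\]
The right-hand side has weight at least $n-1$, so $e_{01}\bP_*=O(\eps^3)$. Since $N\neq0$, this gives $e_{01}=O(\eps^2)$. The binary form $N$ attached to $E_{k+1}$ therefore vanishes to order $2$ at $p$. By Lemma~\ref{half} it is zero, which contradicts the assumption that $E_{k+1}$ is charged.

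This proves (b)$\Rightarrow$(c). As (a)$\Rightarrow$(b) is obvious, the proof of Theorem~\ref{main} is complete.\hfill$\square$

\section{Examples}\label{S5}

\subsection{One branch}

Let $x=z^r$ and $\omega_1^0=w\,\dd x/x$, where $w=w_sz^s+w_{s+1}z^{s+1}+\cdots$ with $s\geq1$ and $w_s\neq0$.

\begin{corollary}\label{one}
If $\omega_1^{1/2}$ has no residue, the recursion is symmetric if and only if either $r\equiv\pm1\bmod s$, or $s$ divides $r$ and $w_{s+1}\neq0$. If $\omega_1^{1/2}$ has a residue, the recursion is symmetric if and only if $r\equiv1\bmod s$.
\end{corollary}

\begin{proof}
Let $k=\lfloor r/s\rfloor$. If $s$ does not divide $r$, the curve passes through the origin of the chart \eqref{chart}, with
\begin{equation}\label{ords}
\mathrm{ord}\,a=r-ks,\qquad\mathrm{ord}\,b=(k+1)s-r.
\end{equation}
It is smooth when one of these orders is $1$. If there is a residue, the only charged line through this point is $E_{k+1}$, and the condition becomes $\mathrm{ord}\,a=1$.

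If $r=ks$, the curve is $(\xi,u)=(x/w^k,w)$. It is smooth when $s=1$ or $w_{s+1}\neq0$. If there is a residue, $E_k$ is charged, and transversality means $s=1$.
\end{proof}

\subsection{Several branches}

Consider the monomial curves of \cite{BKS}. They have $d\geq2$ branches above one disc, with $x=z^{r_\mu}$ and $w=c_\mu z^{s_\mu}$, where $c_\mu\neq0$ and $r_\mu,s_\mu$ are coprime positive integers. We order them so that $r_1/s_1\geq\cdots\geq r_d/s_d$. We assume that $c_\mu^{r_\mu}\neq c_\nu^{r_\nu}$ for distinct branches with the same pair $(r,s)$.

\begin{corollary}\label{several}
Suppose that the residues of $\omega_1^{1/2}$ add up to zero, and that no nonempty proper subsum vanishes. Then the recursion is symmetric if and only if
\[
r_1\equiv-1\bmod s_1,\qquad s_2=\cdots=s_{d-1}=1,\qquad r_d\equiv1\bmod s_d.
\]
\end{corollary}

\begin{proof}
A branch with $s_\mu=1$ meets $E_{r_\mu}$ transversally, at a point which is not a corner and lies on no other branch. The remaining branches are described by \eqref{ords}. The points $p_1,\ldots,p_d$ are in weakly decreasing order along the chain.

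If they all coincide, no line is charged. Then $C$ is nodal exactly when $d=2$, with $\mathrm{ord}\,b=1$ on the first branch and $\mathrm{ord}\,a=1$ on the second. When $s_1=s_2=2$, transversality comes from the assumption on the $c_\mu$.

Otherwise, $E_k$ is charged exactly when the $\xi_k(p_\mu)$ are not all equal. Every $p_\mu$ then lies on a charged line, so nodality requires the $p_\mu$ to be distinct. In that case, an intermediate branch with $s_\mu\geq2$ passes through a corner of two charged lines, which is forbidden. If $s_1\geq2$, the only charged line through $p_1$ is $\{b=0\}$. If $s_d\geq2$, the only one through $p_d$ is $\{a=0\}$. Transversality to these lines gives the two congruences. Conversely, the stated conditions make the $p_\mu$ distinct and all these crossings transverse.
\end{proof}

The sufficiency is due to \cite{BKS}, and the necessity is the generic optimality expected there. For vanishing residues, Theorem~\ref{main} allows many more curves. For instance, above $x=0$ the two branches of $(x-y^2)(1-xy^2)=0$, with $\omega_1^0=y\,\dd x$, lift to disjoint smooth curves. The recursion without crosscap is therefore symmetric there in all genera, although this curve is not admissible in the sense of \cite{BKS}.

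\subsection{Critical points}

Return to the setting of \cite{BEO}, with $x=z^2$, $\omega_1^0$ holomorphic and no crosscap. Suppose that $\omega_1^0(z)-\omega_1^0(-z)$ vanishes to order $2m\geq2$, so that $m=1$ is the off-critical case. Then $C$ has a local equation $b^2=a^{2m-1}$, and the recursion is symmetric only for $m=1$. The linear and quadratic loop equations nevertheless have solutions for every $m$. The regular forms are spanned by the holomorphic ones and by $\dd z/z^2,\dd z/z^4,\ldots,\dd z/z^{2m-2}$. By Proposition~\ref{ext}, normalised solutions are thus parametrised by one element of $\mathrm{Sym}^n\CC^{m-1}$ for each stable $(n,g)$. The case $m=2$ is also studied in \cite{BBD}.

\section{Conclusion}

Off-criticality, the congruence $r\equiv\pm1\bmod s$ and the conditions on intersecting branches are all instances of one requirement, namely that $\widehat C$ be nodal. This requirement does not involve $\omega_2^0$, and it depends on $\omega_1^{1/2}$ only through its residues.

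We have not considered the free energies, the $\beta$-deformation, or crosscap forms with poles of higher order. It would also be interesting to find an intersection-theoretic meaning for the forms attached to the new ramification points of Corollary~\ref{one}.

\end{document}
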